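\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\EE{\mathbf E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\p{\partial}
\def\cL{\mathcal L}
\def\llan{\langle\!\langle}
\def\rran{\rangle\!\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title[The 4/5-law of arbitrary order]{The Kolmogorov 4/5-law of arbitrary order for the stochastic Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the space-periodic 1d Burgers equation, randomly forced or free, we extend the 4/5-law to moments of velocity increments of every real order $p>1$. The law has an explicit universal constant, and its remainder is uniform over all solutions and is sharp for $p\ge2$. For stationary solutions we also find the exact asymptotics of the moments of every order $p>0$, when the separation and the viscosity go to zero in an arbitrary way.
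\end{abstract}

\maketitle

\section{The 4/5 law and moments of other orders}

According to Kolmogorov's theory of turbulence (see \cite{Fr}), the mean cube of a longitudinal velocity increment over a distance $l$ from the inertial range equals $-\frac45\eps l$, where $\eps$ is the rate of dissipation of energy. Thus a two-point characteristic of the flow is expressed through a one-point moment of the velocity gradient, with an absolute constant. We show that in burgulence, i.e. for the Burgers equation on a circle with a small viscosity $\nu$, a relation of this kind holds for every order $p>1$.

Let $S_{p,l}$ and $S^s_{p,l}$ be the averages of $|u(t,x+l)-u(t,x)|^p$ and of $(u(t,x+l)-u(t,x))^p$ in $x$, in ensemble and locally in time. The order of magnitude of $S_{p,l}$ was found by Boritchev \cite{Bor}, see also \cite{BK,Kuk}. Gao and Kuksin \cite[Section 4]{GK} proved the 4/5-law for stationary solutions of the stochastic equation:
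\be\label{GK}
S^s_{3,l}=-12\eps^Bl+O(l^3)+O(\sqrt{l\nu}\,),\qquad \eps^B=\nu\,\EE\int u_x^2\,dx .
\ee
Their argument rests on the Karman--Howarth--Monin formula, which is special to $p=3$. They left open whether moments of other orders have asymptotic expansions, and whether the strong law has an analogue for the free equation \cite[Remarks 5.2 and 4.3]{GK}.

Sections \ref{s2} and \ref{s3} contain the setting and our main tool, a second-order version of Oleinik's inequality. In Section \ref{s4} we prove that, for all $l$ and $\nu$, the moments of order $p>1$ of any solution are those of a gas of independent viscous shocks, up to an explicit error (Theorem \ref{t_gas}). From here we obtain the main result, Theorem \ref{t_law}. For $p>2$ it states that
\be\label{main}
S_{p,l}=\kappa_p\,\eps_p\,l+O(l^2+\nu),\qquad
\kappa_p=\frac{2^{(p-1)/2}\,\Gamma(p+1)}{\Gamma\big(\frac{p+1}2\big)^2},
\ee
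where $\eps_p$ is the average of $\nu^{(p-1)/2}|u_x|^{(p+1)/2}$. So $\eps_3=\eps^B$ and $\kappa_3=12$, while $\kappa_2=8\sqrt2/\pi$, $\kappa_5=120$, $\kappa_7=1120$. For $1<p\le2$ the law holds with a modified remainder. The solution need not be stationary, the force may vanish, and the remainder does not depend on the initial data. Neither $l^2$ nor $\nu$ in \eqref{main} can be improved.

Sections \ref{s5} and \ref{s6} treat stationary solutions. We prove that if $l\to0$ and $\nu\to0$, with no relation between them, then
\be\label{all}
S_{p,l}=(1+o(1))\,l\,\Phi_p(l/\nu)\ \ \text{for } p>1,\qquad
S_{p,l}=(A_p+o(1))\,l^p\ \ \text{for } 0<p\le1 .
\ee
The functions $\Phi_p$ and the constants $A_p$ are expressed through the stationary inviscid solution. No non-degeneracy of the force is required. We obtain no rate for the terms $o(1)$ in \eqref{all}. In Section \ref{s7} we use \eqref{all} to answer the first question of \cite{GK}, and show that the true viscous correction in \eqref{GK} is a positive constant times $\nu$.

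The picture behind these results is well known to physicists. Gases of tanh-shocks were used heuristically in \cite{Saf,CY}. For $\nu=0$ the leading terms in \eqref{all} were derived by E and Vanden Eijnden \cite[Theorem 2.5]{EV}, whose working assumption is that solutions are piecewise smooth (for non-degenerate forces cf. \cite{EKMS}). For free inviscid solutions the limit of $S_{p,l}/l$ as $l\to0$ is given in \cite[Theorem 6.11]{Ham}. Convergence of viscous solutions to a travelling wave near a shock of a piecewise regular solution is proved in \cite{GX,BCS}. Our contribution is a quantitative justification of this picture for all viscous solutions, with no information on the number, sizes and positions of their shocks.
\medskip

\noindent{\it Notation.} We write $\delta^lv(x)=v(x+l)-v(x)$ and $y^+=\max(y,0)$. Integrals in $dx$ without limits are taken over $S^1=\R/\Z$, and $|\cdot|_p$ is the norm in $L_p(S^1)$. By $H^m$ we denote the Sobolev space of functions on $S^1$ with zero mean, with the norm $\|v\|_m=|\p_x^mv|_2$.

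\section{Stochastic Burgers equation}\label{s2}

\subsection{The setting} We consider the equation
\be\label{B}
u_t+uu_x-\nu u_{xx}=\p_t\xi,\qquad \xi(t,x)=\sum_{s\in\Z\setminus\{0\}}b_s\beta_s(t)e_s(x),\qquad x\in S^1,\ \ 0<\nu\le1 .
\ee
Here $\beta_s$ are independent standard Wiener processes, and $e_s=\sqrt2\cos2\pi sx$, $e_{-s}=\sqrt2\sin2\pi sx$ for $s\ge1$. We set $B_m=\sum|2\pi s|^{2m}b_s^2$ and, as in \cite{GK}, assume that $B_5<\infty$. In Sections \ref{s3} and \ref{s4} the case $\xi=0$ is allowed.

For a random initial datum $u_0\in H^1$, independent of $\xi$, eq.~\eqref{B} has a unique solution with a.s. continuous trajectories in $H^1$, see \cite{BK}. We fix $\theta\in(0,1]$, take any $T,\sigma\ge\theta$ and denote $\llan f\rran=\sigma^{-1}\int_T^{T+\sigma}\EE f(t)\,dt$. For $0<l\le1$ we put
$$
S_{p,l}=\llan\int|\delta^lu|^pdx\rran,\qquad S^s_{p,l}=\llan\int(\delta^lu)^pdx\rran,\qquad
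\eps_p=\nu^{\frac{p-1}2}\llan\int|u_x|^{\frac{p+1}2}dx\rran,
$$
where in the second formula $p$ is an integer.

\subsection{Stationary solutions and the inviscid limit}\label{s22}
The following known facts are used only from Section \ref{s5} on. Let $B_0>0$. Then eq.~\eqref{B} has a unique stationary measure $\mu_\nu$. As $\nu\to0$, these measures converge weakly, as measures on $L_3$ and hence on $L_1$, to the stationary measure $\mu_0$ for entropy solutions of the inviscid equation \cite[Section 3.3 and (8.5.4)]{BK}. We denote by $u^\nu$, $\nu\ge0$, a stationary solution with the law $\mu_\nu$. For it the brackets $\llan\cdot\rran$ reduce to $\EE$. If $\nu>0$, then
\be\label{KHM}
\eps^B=\eps_3=\tfrac12B_0,\qquad
S^s_{3,l}=-6\int_0^l\sum_sb_s^2\cos(2\pi sr)\,dr+6\nu\,\p_lS_{2,l}.
\ee
See \cite[Section 4]{GK}, where the last term is written through $\int u(x)u(x+l)\,dx=|u|_2^2-\frac12|\delta^lu|_2^2$.

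\subsection{Viscous shocks} Let $\varphi(y)=(1+e^{-y/2})^{-1}$, so that $\varphi'=\frac12\varphi(1-\varphi)$. The viscous shock of amplitude $a$ is $-\frac a2\tanh\frac{ax}{4\nu}=\frac a2-a\varphi(ax/\nu)$. The integral over $\R$ of the $p$-th power of its absolute increment equals $l\,a^pF_p(al/\nu)$, where
$$
F_p(r)=\frac1r\int_\R\big(\varphi(y+r)-\varphi(y)\big)^pdy,\qquad p>1 .
$$
The function $F_p$ is continuous on $(0,\infty)$ and
\be\label{F}
0<1-F_p(r)\le\frac{4p}r,\qquad 0<F_p(r)\le c_pr^{p-1},\qquad \lim_{r\to0}r^{1-p}F_p(r)=c_p,
\ee
where $c_p=\int_\R(\varphi')^pdy=2^{1-p}\Gamma(p)^2/\Gamma(2p)$. Indeed, $d=\varphi(y+r)-\varphi(y)\in(0,1)$ has integral $r$, and $0<d-d^p\le pd(1-d)\le2p\,(\varphi'(y+r)+\varphi'(y))$. This gives the first relation. The other two follow from Jensen's inequality and Fatou's lemma. Note that $\kappa_p=1/c_{(p+1)/2}$.

\section{A second-order Oleinik inequality}\label{s3}

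In this section we fix a path of $\xi$ and a solution $u$ on $[0,2\theta]$, and study it on the segment $I=[\theta,2\theta]$. Let
$$
N=\theta^{-1}+3\sup_{0\le s<t\le2\theta}(t-s)^{-1/4}\|\xi(t)-\xi(s)\|_5 .
$$
By the Kolmogorov continuity criterion every moment of $N$ is bounded in terms of $\theta$ and $B_5$. We write $X\lesssim Y$ if $X\le cN^cY$, where $c$ depends at most on the exponent $p$.

Let $\Xi$ solve $\Xi_t-\nu\Xi_{xx}=\p_t\xi$, $\Xi(0)=0$. With $\mathcal A=\nu\p_x^2$ we have
$$
\Xi(t)=e^{t\mathcal A}\xi(t)+\int_0^t\mathcal Ae^{(t-s)\mathcal A}\big(\xi(s)-\xi(t)\big)ds .
$$
As $\|\mathcal Ae^{t\mathcal A}\|\le(et)^{-1}$, we get $\|\Xi(t)\|_5\le N$. So $|\p_x^j\Xi|\le N$ for $0\le j\le4$, uniformly in $\nu$. The function $v=u-\Xi$ satisfies $v_t-\nu v_{xx}=-uu_x$. By the parabolic bootstrap, for $t>0$ it is continuous with values in $H^s$ for every $s<6$. Hence $v$ has five and $v_t$ has three continuous $x$-derivatives, which justifies the calculations below. With $L=\p_t+u\p_x-\nu\p_x^2$ we have
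\be\label{vx}
Lv_x=-(v_x+\Xi_x)^2-u\,\Xi_{xx}.
\ee

We first recall the proof of the usual Oleinik inequality. Let $Y(t)=\max_xv_x$. Since $v$ has zero mean, $|v|\le Y$. By \eqref{vx}, for a.e. $t$ with $Y\ge10N$ we have $Y'\le-(Y-N)^2+(Y+N)N\le-Y^2/2$. So $Y\le\max(10N,2/t)$, and
\be\label{Ol}
v_x\le10N,\qquad u_x\le11N,\qquad|u|\le11N\qquad\text{for }\ \theta/2\le t\le2\theta .
\ee
Let $K=c_0N$, where $c_0\ge20$ is a sufficiently large absolute constant. For $t\ge\theta/2$ set
$$
\rho=K-v_x,\qquad k=K+\Xi_x,\qquad h=k^2+uk_x,\qquad w=\nu\rho_x/\rho,\qquad D=\rho+w_x .
$$
Then $\rho\ge K/2\ge1$, $\int\rho\,dx=K$, $0<k\le2K$, $K^2/2\le h\le2K^2$, and
\be\label{rho}
u_x=k-\rho,\qquad L\rho=\rho^2-2k\rho+h .
\ee
If $-\rho$ were the derivative of a viscous shock, $D$ would vanish identically. We show that for any solution it has a sign. The idea of applying the maximum principle to a quantity which vanishes on a model solution comes from differential Harnack inequalities \cite{LY}.

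\begin{lemma}\label{l_D}
On $I\times S^1$ we have $D>0$, $|w|\le K$ and $\nu\rho\le2K^2$.
\end{lemma}

\begin{proof}
Let $\lambda=\log\rho$ and $\cL=L-2w\p_x$. By \eqref{rho}, $L\lambda=\nu\lambda_x^2+\rho-2k+h/\rho$. We differentiate this twice, using that $u_{xx}=k_x-\rho\lambda_x$ and $\rho_{xx}=\rho(\lambda_{xx}+\lambda_x^2)$. Together with \eqref{rho} this gives
\begin{align*}
\cL\lambda_{xx}&=2\nu\lambda_{xx}^2+(3\rho-2k)\lambda_{xx}+2\rho\lambda_x^2-k_x\lambda_x-2k_{xx}+(h/\rho)_{xx},\\
\cL\rho&=\rho^2-2k\rho+h-2\nu\rho\lambda_x^2 .
\end{align*}
Next, $h_x=h_1-\rho k_x$ and $h_{xx}=h_2-2\rho k_{xx}-\rho\lambda_xk_x$, where
$$
h_1=3kk_x+uk_{xx},\qquad h_2=3k_x^2+4kk_{xx}+uk_{xxx}.
$$
Therefore
$$
(h/\rho)_{xx}=\rho^{-1}\big(h\lambda_x^2-2h_1\lambda_x+h_2-h\lambda_{xx}\big)+k_x\lambda_x-2k_{xx}.
$$
In $\cL D=\cL\rho+\nu\cL\lambda_{xx}$ the terms with $\rho\lambda_x^2$ and with $k_x\lambda_x$ cancel. Substituting $\nu\lambda_{xx}=D-\rho$ we find that
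$$
\cL D=2D^2-\Big(\rho+2k+\frac h\rho\Big)D+\Big[2h-4\nu k_{xx}+\frac\nu\rho\big(h\lambda_x^2-2h_1\lambda_x+h_2\big)\Big].
$$
Here $h\lambda_x^2-2h_1\lambda_x\ge-h_1^2/h$, $\nu/\rho\le1$ and $|h_1|,|h_2|\le10KN$. So for a large $c_0$ the square bracket is at least $K^2/2$, and
\be\label{mp}
\cL D\ge2D^2+K^2/2\qquad\text{wherever }\ D\le0 .
\ee
The function $y(t)=2/\theta-(t-\theta/2)^{-1}$ increases on $(\theta/2,\theta]$ from $-\infty$ to $0$, and $y'=(2/\theta-y)^2<2y^2+K^2/2$. At a first point of contact of $D$ with $y$ we would have $\cL D\le y'$, contrary to \eqref{mp}. Hence $D(\theta,\cdot)>0$. The same argument with $y\equiv0$ shows that $D>0$ on $I$.

Now $w_x\ge-\rho$, so the oscillation of the periodic function $w$ is at most $K$. As $w$ vanishes somewhere, $|w|\le K$. Finally $\nu\max\rho\le\nu\min\rho+\int|w|\rho\,dx\le2K^2$.
\end{proof}

Since $D$ is positive, it can be estimated from balance relations. For $t\in I$ and $0\le s\le1$ put
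$$
m(s)=m(t,x,s)=\int_x^{x+s}\rho(t,y)\,dy,\qquad E(s)=E(t,x,s)=\int_x^{x+s}D(t,y)\,dy .
$$
A prime on these functions stands for $\p_s$. By Lemma \ref{l_D},
\be\label{m}
\int m(l)\,dx=Kl,\qquad m(l)\le\min(K,2K^2l/\nu)\lesssim l/(l+\nu).
\ee
The second estimate below is an interaction estimate, akin to those of Bianchini and Bressan \cite{BB}, who also measure the distance to a travelling wave by the variation of the speed of level sets.

\begin{lemma}\label{l_int}
For all $\eta>0$ and $0<l\le1$,
\begin{gather}
\int_I\!\int\mathbf 1_{\{\eta\le\rho\le e\eta\}}\,\rho D\,dx\,dt\lesssim1,\label{i1}\\
\int_I\!\int\rho\int_0^l\mathbf 1_{\{m(s)\le\eta\}}E(s)m'(s)\,ds\,dx\,dt\lesssim\eta l .\label{i2}
\end{gather}
\end{lemma}

\begin{proof}
Let $V=u-w$ and $f=h/\rho-k$. By \eqref{rho},
$$
\rho_t+(V\rho)_x=f\rho,\qquad V_x=k-D,\qquad|f|\lesssim1 .
$$
So for any $G\in C^1(\R)$,
$$
\frac d{dt}\int\rho\,G(\log\rho)\,dx=\int\rho\big(fG(\log\rho)+(D+f-k)G'(\log\rho)\big)dx .
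$$
We choose $G$ with $0\le G\le2$, $0\le G'\le1$ and $G'=1$ on $[\log\eta,1+\log\eta]$. Integration over $I$ gives \eqref{i1}.

Now let $G(0)=0$ and $G'(y)=\min(y,\eta)$. Then $0\le\int G(m(l))dx\le K\eta l$. We have $\p_tm(l)=-\delta^l(V\rho)+\int_x^{x+l}f\rho\,dy$. So, up to a term of modulus $\lesssim\eta l$, the derivative $\frac d{dt}\int G(m(l))dx$ equals
$$
\int V\rho\,\big[G'(m(t,x,l))-G'(m(t,x-l,l))\big]dx .
$$
Write the two terms in the square bracket as $\int_0^l\mathbf 1_{\{m(t,x,s)\le\eta\}}\rho(x+s)ds$ and $\int_0^l\mathbf 1_{\{m(t,x-s,s)\le\eta\}}\rho(x-s)ds$. After the shift $x\mapsto x+s$ in the second one the integral becomes
$$
\int\rho(x)\int_0^l\mathbf 1_{\{m(s)\le\eta\}}\big(V(x)-V(x+s)\big)m'(s)\,ds\,dx .
$$
Here $V(x)-V(x+s)=E(s)-\int_x^{x+s}k\,dy$, and the last term contributes at most $2K^2\eta l$ in modulus. Integration over $I$ gives \eqref{i2}.
\end{proof}

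\section{Moments of increments and the 4/5-law of order $p$}\label{s4}

For $p>1$, $0<l\le1$ and $0\le\nu\le1$ we denote
$$
\gamma=\min(1,p-1),\qquad
R_p(l,\nu)=\begin{cases}l^p(l+\nu)^{2-p},&p>2,\\ l^2\log\frac4{l+\nu},&p=2,\\ l^p,&1<p<2.\end{cases}
$$
For comparison, if $B_0>0$, then for small $l,\nu$ and large $T$ the moment $S_{p,l}$ is of order $l^p(l+\nu)^{1-p}$, see \cite{Bor,BK}.

\begin{theorem}\label{t_gas}
For every solution of \eqref{B} and all $T,\sigma\ge\theta$ there is a measure $\Lambda$ on $(0,\infty)$, independent of $p$ and $l$, such that $\int a^p\Lambda(da)\le C_p$ for $p\ge1$ and
\be\label{gas}
\Big|S_{p,l}-l\int a^pF_p(al/\nu)\,\Lambda(da)\Big|\le C_pR_p(l,\nu)\qquad\text{for all }\ p>1,\ \ 0<l\le1 .
\ee
The constants $C_p$ depend only on $p$, $\theta$ and $B_5$.
\end{theorem}

\begin{proof}
We first work in the setting of Section \ref{s3}, and write $R=R_p(l,\nu)$. Note that $l^p\lesssim R$. To each point of $I\times S^1$ we attach the amplitude $a$ of the osculating viscous shock and a position $z$ inside that shock:
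$$
a=\sqrt{4w^2+8\nu\rho}\le5K,\qquad z=\frac12-\frac wa\in(0,1),\qquad\zeta:=z(1-z)=\frac{2\nu\rho}{a^2}.
$$
From $w_x=D-\rho$ and $\nu\rho_x=w\rho$ we get $(a^2)_x=8wD$. Hence
\be\label{az}
a_x=2(1-2z)D,\qquad az_x=\rho-4\zeta D .
\ee

\noindent{\it Step 1: replacing the increment by $m$.} We have $|\delta^lu+m(l)|\le2Kl$. So, by \eqref{m} and (for $p\le2$) Jensen's inequality,
\be\label{st1}
\int\big||\delta^lu|^p-m(l)^p\big|dx\lesssim l^p+l\int m(l)^{p-1}dx\lesssim R .
\ee
Since $m'(s)=\rho(x)+\p_xm(s)$, we also have
\be\label{st1'}
\int m(l)^pdx=p\int\rho\int_0^lm(s)^{p-1}ds\,dx .
\ee

\noindent{\it Step 2: comparison with the osculating shock.} Fix $(t,x)$. As $w(x+s)=w(x)-m+E$, we have $\nu m''=(w(x)-m+E)m'$. Integrating this and setting $M=az+m$, $Q(s)=\int_0^sEm'$, we obtain
$$
2\nu M'=2\nu\rho+2wm-m^2+2Q=M(a-M)+2Q,\qquad M(0)=az .
$$
Let $M_*=az+m_*$ solve the same problem with $Q=0$. That is,
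$$
m_*(s)=a\big(\varphi(y+as/\nu)-\varphi(y)\big),\qquad\text{where }\ \varphi(y)=z .
$$
Then $2\nu\big(\log(M/M_*)\big)'=-(m-m_*)+2Q/M$. Since $Q\ge0$, this implies first that $m\ge m_*$, and then that
\be\label{cmp}
\int_0^s(m-m_*)\le\int_0^s\frac{2Q}m\le2l\,\frac{Q(s)}{m(s)},\qquad0<s\le l .
\ee
In the last inequality we used that $Q/m$ increases, because $E$ does.

We claim that
\be\label{st2}
0\le\int_I\!\int\rho\int_0^l\big(m^{p-1}-m_*^{p-1}\big)ds\,dx\,dt\lesssim R .
\ee
The points with $m(s)\le l$ contribute $\lesssim l^p$. Let $\eta_j=2^jl$. For $j\ge1$ the set $\{s\le l:\eta_{j-1}<m(s)\le\eta_j\}$ is an interval, and by \eqref{m} it is empty unless $2^j\lesssim(l+\nu)^{-1}$. On it $m^{p-1}-m_*^{p-1}\le pm^{p-2}(m-m_*)\lesssim\eta_j^{p-2}(m-m_*)$. By \eqref{cmp}, applied at its right end, the integral in $ds$ over this interval is
$$
\lesssim l\,\eta_j^{p-3}\int_0^l\mathbf 1_{\{m\le\eta_j\}}Em'\,ds .
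$$
By \eqref{i2} its contribution to \eqref{st2} is $\lesssim l^2\eta_j^{p-2}=l^p2^{j(p-2)}$. Summing in $j$ we get \eqref{st2}.
\smallskip

\noindent{\it Step 3: averaging over the position inside the shock.} Let us regard $\Psi=p\int_0^lm_*^{p-1}ds$ as a function of $(a,z)$, and put $r=al/\nu$. As in \eqref{st1'}, $(rF_p(r))'=p\int_\R(\varphi(y+r)-\varphi(y))^{p-1}\varphi'(y)dy$. Therefore
$$
\bar\Psi(a):=\int_0^1\Psi(a,z)\,dz=l\,a^{p-1}F_p(r).
$$
Define $\Theta(a,z)$ by $\Theta_z=\Psi-6\zeta\bar\Psi$ and $\Theta(a,0)=0$. Then also $\Theta(a,1)=0$. We will show that
\be\label{st3}
\int_I\Big|\int\rho\,(\Psi-6\zeta\bar\Psi)\,dx\Big|dt\lesssim R .
\ee
Since $\int\p_x(a\Theta)\,dx=0$, relations \eqref{az} give
\be\label{Th}
\int\rho\,\Theta_z\,dx=\int D\big(4\zeta\Theta_z-2(1-2z)\p_a(a\Theta)\big)dx .
\ee
To estimate the right-hand side note that
$$
m_*(l)=\frac{a\zeta(e^{r/2}-1)}{1+z(e^{r/2}-1)}\le a\min(1,r)\,\chi,\qquad\chi:=\min(1,\zeta e^{r/2})\ge\zeta .
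$$
Moreover $\Psi\le pl\,m_*(l)^{p-1}$, and the substitution $s\mapsto as/\nu$ shows that $a\Psi_a=(p-2)\Psi+pl\,m_*(l)^{p-1}$. So, with $\Pi=l\,a^{p-1}\min(1,r)^{p-1}$, we have $\Psi+|a\Psi_a|\lesssim\Pi\chi^{p-1}$ and $\bar\Psi+|a\bar\Psi_a|\lesssim\Pi$. Thus $|\Theta_z|+|a\Theta_{za}|\lesssim\Pi\chi^\gamma$. Integrating in $z$ from the nearest end of $[0,1]$ we find that $|\p_a(a\Theta)|\lesssim\zeta\,\Pi\chi^\gamma$. As $\zeta=2\nu\rho/a^2$, in view of \eqref{Th} it remains to check that
$$
\int_I\!\int\rho DW\,dx\,dt\lesssim R,\qquad W:=l\nu\,a^{p-3}\min(1,r)^{p-1}\chi^\gamma .
$$
We split $I\times S^1$ into layers, in each of which $\rho$ changes by a factor $e$. By \eqref{i1} it suffices to bound the sum of the suprema of $W$ over the layers. Recall that $1\le\rho\le2K^2/\nu$ and $a^2\ge\nu\rho$.

a) If $p<2$, then $W\le l^p(a^2/\nu)^{p-2}\le l^p\rho^{p-2}$, and the sum is $\lesssim l^p$.

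b) If $p=2$, then $W\le l^2\min(1,\nu/(al))$. For $l\le\nu$ we use that the number of layers is $\lesssim\log(2/\nu)$. For $l>\nu$ we have $W\le l^2\min(1,(l\rho)^{-1/2})$, so the sum is $\lesssim l^2\log(2/l)$.

c) Let $p>2$. We bound $\min(1,r)^{p-1}$ by $r$ if $l\ge\nu$, and by $r^{p-1}$ if $l<\nu$. In both cases $W\lesssim R\,a^{p-2}\chi$. Consider the layers $e^{-j-1}<2\nu\rho\le e^{-j}$. The number of those with $j\le0$ is $\lesssim1$, and there $W\lesssim R$. In a layer with $j\ge1$ we have $a^2\zeta\le e^{-j}$, so $a\le e^{-j/4}$ or $\zeta\le e^{-j/2}$. Put $\alpha=\min(1,p-2)$. At the points where $r\le j/2$ it follows that $W\lesssim Re^{-\alpha j/4}$, which is summable. At the points where $r>j/2$ we have $a>j\nu/(2l)$, so
$$
j<10Kl/\nu\qquad\text{and}\qquad W\lesssim l\nu\,a^{\alpha-1}\lesssim l\nu\,(j\nu/l)^{\alpha-1}.
$$
The sum of these bounds over $1\le j<10Kl/\nu$ is $\lesssim l^2$. It is non-empty only if $\nu<10Kl$, and then $l^2\lesssim R$. This proves \eqref{st3}.
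\smallskip

\noindent{\it Step 4: the measure.} For $t\in I$ define $\Lambda_t$ by $\int g\,d\Lambda_t=\int6\zeta\rho\,a^{-1}g(a)\,dx$. Then $\int a^pd\Lambda_t\lesssim1$ for $p\ge1$. By \eqref{st1}, \eqref{st1'}, \eqref{st2} and \eqref{st3},
$$
\int_I\Big|\int|\delta^lu|^pdx-l\int a^pF_p(al/\nu)\,\Lambda_t(da)\Big|dt\lesssim R .
$$
Now cover $[T,T+\sigma]$ by at most $2\sigma/\theta$ consecutive segments of length $\theta$, starting from $T$. Since $T\ge\theta$, the construction applies to each of them after a shift of time, and the corresponding variables $N$ have the same law. Taking expectations we get the theorem with $\Lambda=\llan\Lambda_t\rran$.
\end{proof}

The measure $\Lambda$ governs both the inertial and the dissipation range. Eliminating it between the two, we obtain the 4/5-law of order $p$.

\begin{theorem}\label{t_law}
Let $B_5<\infty$ (possibly $\xi=0$) and $p>1$. For every solution of \eqref{B}, all $T,\sigma\ge\theta$ and all $l,\nu\in(0,1]$,
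\be\label{law}
|S_{p,l}-\kappa_p\eps_pl|\le C\big(R_p(l,0)+l(\nu/l)^\gamma\big)
=C\begin{cases}l^2+\nu,&p>2,\\ l^2\log(4/l)+\nu,&p=2,\\ l^p+\nu^{p-1}l^{2-p},&1<p<2,\end{cases}
\ee
where $C=C(p,\theta,B_5)$. If $p$ is an integer, then \eqref{gas} and \eqref{law} also hold with $S_{p,l}$ replaced by $(-1)^pS^s_{p,l}$.
\end{theorem}

\begin{proof}
By \eqref{F}, $1-F_p(r)\le4p\,r^{-\gamma}$. As $p-\gamma\ge1$, Theorem \ref{t_gas} implies that
$$
\Big|S_{p,l}-l\int a^pd\Lambda\Big|\le C\big(R_p(l,0)+l(\nu/l)^\gamma\big).
$$
Next write \eqref{gas} for the exponent $q=(p+1)/2$, multiply it by $\nu^{q-1}l^{-q}$ and let $l\to0$. Dominated convergence applies due to \eqref{F} and the bound $|u_x|\lesssim\nu^{-1}$. We find that $|\eps_p-c_q\int a^pd\Lambda|$ is at most $C\nu$ if $p>3$, $C\nu\log(4/\nu)$ if $p=3$, and $C\nu^{(p-1)/2}$ if $p<3$. In all cases
\be\label{eps}
\Big|\kappa_p\eps_p-\int a^pd\Lambda\Big|\le C\nu^{\gamma/2}.
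\ee
Since $\nu^{\gamma/2}\le l^\gamma+(\nu/l)^\gamma$ and $l^{1+\gamma}\le R_p(l,0)$, we get \eqref{law}. Finally, $(\delta^lu)^+\le11Nl$ by \eqref{Ol}, so $|S_{p,l}-(-1)^pS^s_{p,l}|\le Cl^p$.
\end{proof}

\begin{remark}\label{r_sharp}
For no $p>1$ can $R_p(l,0)$ in \eqref{law} be replaced by $o(R_p(l,0))$. Take $\xi=0$ and the odd function $u_0$ with slope $-1$ on $[-\frac14,\frac14]$ and slope $1$ on $[\frac14,\frac34]$. In the limit $\nu\to0$ the improved bound would give $S_{p,l}=cl+o(R_p(l,0))$ for the entropy solution, with some constant $c$. For $t\ge1$ this solution equals $(x-\frac12)/(1+t)$, $0<x<1$. So for the time window $[1,2]$ the moment $S_{p,l}$ is a positive multiple of $l(1-l)^p+l^p(1-l)$, which is a contradiction if $p\ne2$. For $t<1$ the solution is continuous and has slope $-1/(1-t)$ on a segment of length $(1-t)/2$. So for the window $[\frac12,1]$ we have $c=0$, while $S_{2,l}\ge c'l^2\log(1/l)$ for small $l$, with $c'>0$. For the term $\nu$ see Section \ref{s7}.
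\end{remark}

\section{Stationary solutions: moments of order $p>1$}\label{s5}

From now on $B_0>0$, and $u^\nu$, $\nu\ge0$, are the stationary solutions from Section \ref{s22}. For $U\in L_1$ with zero mean let $Y(U)=\sup_{l>0}\operatorname{ess\,sup}\delta^lU/l$. This functional is lower semicontinuous on $L_1$. Besides, $|U|_\infty\le Y(U)$ and $\operatorname{Var}U\le2Y(U)$. By \eqref{Ol} and the convergence of $\mu_\nu$ to $\mu_0$,
\be\label{Y}
\sup_{0\le\nu\le1}\EE\,Y(u^\nu)^q<\infty\qquad\text{for all }\ q>0 .
\ee
So a.s. $u^0(t,\cdot)$ has bounded variation and only downward jumps. Let $a_i>0$ be their sizes, and let $\nabla u^0$ be the derivative of $u^0$ in $x$, which exists a.e. We define a measure $\Lambda^0$ by $\int g\,d\Lambda^0=\EE\sum_ig(a_i)$ and set
$$
A_p=\begin{cases}\EE\sum_ia_i^p,&p>1,\\ 2\,\EE\int(\nabla u^0)^+dx,&p=1,\\ \EE\int|\nabla u^0|^pdx,&0<p<1,\end{cases}
\qquad\quad\Phi_p(r)=\EE\sum_ia_i^pF_p(a_ir)\quad(p>1).
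$$
These quantities are finite by \eqref{Y}.

\begin{theorem}\label{t_high}
Let $p>1$. Then $A_p>0$, and

1) $\kappa_p\eps_p(u^\nu)\to A_p$ as $\nu\to0$, and $|S_{p,l}(u^0)-A_pl|\le CR_p(l,0)$;

2) $S_{p,l}(u^\nu)=(1+o(1))\,l\,\Phi_p(l/\nu)$ as $(l,\nu)\to(0,0)$, $l,\nu>0$.

\noindent For an integer $p$ the same is true for $(-1)^pS^s_{p,l}$.
\end{theorem}

\begin{proof}
1) For a function $U$ of bounded variation with jumps of sizes $a_i$ we have $l^{-1}|\delta^lU|_p^p\to\sum a_i^p$ as $l\to0$. To verify this standard fact, split the measure $U_x$ into its atoms of size $>\epsilon$ and the rest, and write accordingly $\delta^lU=g_1+g_2$. For small $l$ we have $|g_1|_p^p=l\sum_{a_i>\epsilon}a_i^p$ and $|g_2|_p^p\le(2\epsilon)^{p-1}l\operatorname{Var}U$, and it remains to use Minkowski's inequality. By \eqref{Y} and dominated convergence, $S_{p,l}(u^0)/l\to A_p$.

For a fixed $l$, the convergence of $\mu_\nu$ and \eqref{Y} imply that $S_{p,l}(u^\nu)\to S_{p,l}(u^0)$. Hence by \eqref{law} each limit point $A$ of the bounded family $\kappa_p\eps_p(u^\nu)$, $\nu\to0$, satisfies $|S_{p,l}(u^0)-Al|\le CR_p(l,0)$. So $A=A_p$, which proves 1). By \eqref{KHM}, $A_3=6B_0>0$. Thus $\Lambda^0\ne0$ and $A_p>0$.

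2) Let $\Lambda^\nu$ be the measure from Theorem \ref{t_gas} for $u^\nu$, with $\theta=T=\sigma=1$. By 1) and \eqref{eps}, $\int a^qd\Lambda^\nu\to\int a^qd\Lambda^0$ for all real $q>1$. So in the variable $\log a$ the moment generating functions of the finite measures $a^p\Lambda^\nu(da)$ converge in a neighbourhood of zero. By the continuity theorem for such functions \cite{Cur}, $a^p\Lambda^\nu(da)\to a^p\Lambda^0(da)$ weakly on $(0,\infty)$, for every $p>1$.

It suffices to consider sequences $(l,\nu)\to0$ with $l/\nu\to r\in[0,\infty]$. Let $r>0$, and put $F_p(\infty)=1$. The functions $a\mapsto F_p(al/\nu)$ are bounded by 1 and converge to $F_p(ar)$ locally uniformly. Hence both $\int a^pF_p(al/\nu)d\Lambda^\nu$ and $\Phi_p(l/\nu)$ tend to $\Phi_p(r)>0$, while $R_p(l,\nu)/l\to0$. If $r=0$, we divide these three quantities by $(l/\nu)^{p-1}$. By \eqref{F} and the weak convergence of $a^{2p-1}\Lambda^\nu(da)$ the first two then tend to $c_pA_{2p-1}>0$, and the third still tends to zero. In both cases 2) follows from \eqref{gas}. The signed moments are treated as in Theorem \ref{t_law}.
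\end{proof}

\section{Stationary solutions: moments of order $p\le1$}\label{s6}

These moments are determined by the solution between the shocks. So we have to exclude oscillations of $u^\nu_x$ there, at all scales which vanish with $\nu$. The next lemma shows that oscillations inherited from the initial data die out. Its proof combines backward stochastic characteristics (cf. \cite{CI}) with the classical second variation argument behind Green's bundles \cite{Gr}. It is convenient to start the solutions at $t=-1$.

\begin{lemma}\label{l_osc}
Fix $T>0$ and a path $\xi$ which is locally $\frac14$-H\"older with values in $H^5$. Let $u_n$ solve \eqref{B} for $t\ge-1$ with this $\xi$, with viscosities $\nu_n\to0$ and with arbitrary initial data in $H^1$. If $l_n\to0$, then
$$
\limsup_{n\to\infty}\int\min\big(1,\,|\p_xu_n(T,x)-l_n^{-1}\delta^{l_n}u_n(T,x)|\big)dx\le6\,T^{-1/2}.
$$
\end{lemma}

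\begin{proof}
Here constants may depend on $\xi$ and $T$, but not on $n$. By \eqref{Ol}, $|u_n|\le C$ and $\p_xu_n\le C$ for $0\le t\le T$. We pass to a subsequence which realises the upper limit. By Helly's theorem we may assume that there is a right-continuous function $U$ of bounded variation such that $u_n(T,y_n)\to U(x)$ whenever $y_n\to x$ and $U$ is continuous at $x$.
\smallskip

\noindent{\it Step 1: characteristics.} Write $u=u_n$, $\nu=\nu_n$ and $P=u-\xi$. Then
\be\label{LP}
LP=-u\xi_x+\nu\xi_{xx},\qquad LP_x=-u_x^2-u\xi_{xx}+\nu\xi_{xxx}.
\ee
Take an auxiliary Wiener process $\beta$, with expectation $\EE'$, and let $X^n(t)\in\R$ solve
$$
X^n(t)=y_n-\int_t^Tu(s,X^n(s))\,ds+\sqrt{2\nu}\,\beta(T-t),\qquad0\le t\le T .
$$
By Ito's formula, for $f\in C^{1,2}([0,T]\times S^1)$ the process
\be\label{Ito}
f(t,X^n(t))-f(T,y_n)+\int_t^TLf(s,X^n(s))\,ds
\ee
is a centred martingale in reversed time, with quadratic variation $2\nu\int_t^Tf_x^2ds$. The choice $f=P_x$ and the upper bound on $u_x$ give $\EE'\int_0^Tu_x^2(s,X^n(s))ds\le C-u_x(T,y_n)$.

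Suppose that
\be\label{yn}
y_n\to x,\qquad U\text{ is continuous at }x,\qquad\nu_n\,\p_xu_n(T,y_n)\to0 .
\ee
Then for $f=P$ the martingale \eqref{Ito} tends to zero in mean square. By Gronwall's lemma the pair $(X^n(t),P(t,X^n(t)))$ converges in mean square, uniformly in $t$, to the solution $(X,\pi)(t;x)$ of the system
\be\label{ch}
\dot X=\pi+\xi(t,X),\qquad\dot\pi=-\dot X\xi_x(t,X),\qquad X(T)=x,\quad\pi(T)=U(x)-\xi(T,x).
\ee
Each continuity point $x$ admits a sequence \eqref{yn}: since $|\p_xu_n(T)|_1\le C$, there is $y_n\in[x,x+\sqrt{\nu_n}]$ with $|\p_xu_n(T,y_n)|\le C/\sqrt{\nu_n}$. Diffusions driven by the same $\beta$ keep their order. So $X(t;x)$ is non-decreasing in $x$, first on the set of continuity points and then, by right-continuity, everywhere. Also $X(t;x+1)=X(t;x)+1$.

At the points $x$ where $U$ is differentiable let $J=\p_xX$ and $Z=\p_x\pi$. Then $J\ge0$ and $\int J(t;x)dx\le1$. By \eqref{ch},
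\be\label{Jac}
\dot J=Z+\xi_xJ,\qquad\dot Z=-\xi_x\dot J-\dot X\xi_{xx}J,\qquad J(T)=1,\quad Z(T)=\nabla U(x)-\xi_x(T,x).
\ee

\noindent{\it Step 2: an upper bound for the gradient.} We claim that for such $x$ and every sequence $y_n\to x$,
\be\label{up}
\limsup\p_xu_n(T,y_n)\le\nabla U(x)+\omega(x),\qquad\omega(x):=\frac1T\Big(1+\frac1T\int_0^TJ(t;x)\,dt\Big)^2 .
\ee
Passing to a subsequence we may assume that $\p_xu_n(T,y_n)$ is bounded, so that \eqref{yn} holds. Let $g\in C^1[0,T]$, $g(0)=0$, $g(T)=1$. By \eqref{LP} and the inequality $2g\dot gu_x-g^2u_x^2\le\dot g^2$,
$$
L(g^2P_x)\le\dot g^2-2g\dot g\xi_x-g^2u\xi_{xx}+\nu g^2\xi_{xxx}.
$$
We use \eqref{Ito} with $f=g^2P_x$, $t=0$, and pass to the limit by Step 1:
$$
\limsup\p_xu_n(T,y_n)\le\xi_x(T,x)+\int_0^T\big(\dot g^2-2g\dot g\xi_x-g^2\dot X\xi_{xx}\big)dt,
$$
where the derivatives of $\xi$ are taken at $(t,X(t;x))$. Let $g=J\psi$ with $\psi(0)=0$, $\psi(T)=1$. By \eqref{Jac} the integrand equals $J^2\dot\psi^2+\frac d{dt}(\psi^2JZ)$. So the right-hand side is $\nabla U(x)+\int_0^TJ^2\dot\psi^2dt$. For $\dot\psi$ proportional to $(1+J)^{-2}$ the last integral is at most $\big(\int_0^T(1+J)^{-2}dt\big)^{-1}$. By Jensen's inequality this is at most $\omega(x)$, and \eqref{up} follows.
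\smallskip

\noindent{\it Step 3: conclusion.} Let $g_n$ be either $\p_xu_n(T,\cdot)$ or $l_n^{-1}\delta^{l_n}u_n(T,\cdot)$. By the mean value theorem, in both cases $g_n(y_n)$ obeys \eqref{up}. Along a subsequence, $\min(1,|g_n-\nabla U|)$ converges $*$-weakly in $L_\infty$ to some $f$. Let $x$ be a point of differentiability of $U$ and a Lebesgue point of $f$ and $\nabla U$. Put $c=\nabla U(x)$ and $\Delta=[x-r,x+r]$, where $U$ is continuous at $x\pm r$. We have
$$
\int_\Delta|g_n-c|=2\int_\Delta(g_n-c)^+-\int_\Delta(g_n-c).
$$
The last integral tends to $U(x+r)-U(x-r)-2rc=o(r)$. So by \eqref{up}, $\limsup_n\int_\Delta|g_n-c|\le(2\omega(x)+o(1))|\Delta|$ as $r\to0$. Therefore $f\le\min(1,2\omega)\le\sqrt{2\omega}$ a.e. As $\int J\,dx\le1$, we get $\int f\,dx\le3T^{-1/2}$. It remains to add the estimates for the two choices of $g_n$.
\end{proof}

\begin{theorem}\label{t_low}
As $(l,\nu)\to(0,0)$, $l,\nu>0$, both $u_x^\nu(t,x)$ and $l^{-1}\delta^lu^\nu(t,x)$, with $x$ uniformly distributed on $S^1$, converge in law to $\nabla u^0(t,x)$. For $0<p\le1$ we have $A_p>0$ and
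$$
S_{p,l}(u^\nu)=(A_p+o(1))\,l^p .
$$
\end{theorem}

\begin{proof}
Let $d(l,\nu)=\EE\int\min(1,|u^\nu_x-l^{-1}\delta^lu^\nu|)dx$. Given $(l_n,\nu_n)\to0$, we realise the solutions $u^{\nu_n}$ with the same force $\xi$. By Lemma \ref{l_osc}, Fatou's lemma and stationarity, $\limsup d(l_n,\nu_n)\le6T^{-1/2}$ for every $T$. So $d(l,\nu)\to0$.

For a bounded Lipschitz function $f$,
$$
\Big|\EE\int f(u^\nu_x)\,dx-\EE\int f(l^{-1}\delta^lu^\nu)\,dx\Big|\le C_f\,d(l,\nu).
$$
If first $\nu\to0$ and then $l\to0$, the second term on the left tends to $\EE\int f(\nabla u^0)dx$. Hence the first term has this limit as $\nu\to0$. Then so does the second, as $(l,\nu)\to0$ in any way. This proves the convergence in law.

By \eqref{Y}, the variables $l^{-1}\delta^lu^\nu$ have bounded first absolute moments, and their positive parts have bounded second moments. So the convergence extends to $f(y)=|y|^p$, $p<1$, and to $f(y)=2y^+$. The latter covers the case $p=1$, since $\int\delta^lu\,dx=0$. Finally, the singular part of $u^0_x$ is non-positive, so $\int\nabla u^0dx\ge\sum a_i$. As $\Lambda^0\ne0$, it follows that $A_p>0$.
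\end{proof}

\begin{remark}
E and Vanden Eijnden \cite[(1.5)]{EV} asked whether the limits $\nu\to0$ and $l\to0$ commute for the distribution of $l^{-1}\delta^lu^\nu$, and argued that they do. Theorem \ref{t_low} proves this for the space-averaged distribution in the stationary regime.
\end{remark}

\section{On the inertial range and the Landau objection}\label{s7}

In agreement with Landau's objection, it is shown in \cite[Theorem 5.1]{GK} that a relation
\be\label{L}
S^s_{p,l}(u^\nu)=C_*(\eps^Bl)^q+o(l^q),\qquad p=2,3,\dots,
\ee
can hold with a constant $C_*$ independent of the force only if $p=3$. Theorem \ref{t_law} shows that universality is restored for all $p$ once $\eps^B$ is replaced by $\eps_p$. It was asked in \cite[Remark 5.2]{GK} whether \eqref{L} may hold with a constant which depends on the force, either in the inertial range $[c_1\nu,c]$ or in a strongly inertial range, where $l/\nu\to\infty$. As in \eqref{GK}, the remainder is understood for $l\to0$. The answer is negative in the first case and positive in the second.

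\begin{corollary}\label{c_L}
Let $p\ge2$ be an integer, and let $(l,\nu)\to(0,0)$ along a sequence.

1) We have $S^s_{p,l}(u^\nu)=(-1)^pA_pl+o(l)$ if and only if $l/\nu\to\infty$. For no $c_1>0$, $C_*$ and $q$ does \eqref{L} hold with $C_*\ne0$ along all sequences with $l\ge c_1\nu$.

2) If $l/\nu\to\infty$, then
$$
S^s_{3,l}(u^\nu)=-12\eps^Bl+B_1l^3+6A_2\,\nu+O(l^5)+o(\nu).
$$
\end{corollary}

\begin{proof}
1) By \eqref{F} the function $\Phi_p$ is continuous, $0<\Phi_p<A_p$ on $(0,\infty)$, $\Phi_p(0+)=0$ and $\Phi_p(\infty)=A_p$. So the first assertion follows from Theorem \ref{t_high}. For the second, note that $(-1)^pS^s_{p,l}/l$ has different positive limits $\Phi_p(c_1)$ and $A_p$ along $l=c_1\nu$ and $l=\sqrt\nu$.

2) The integral term in \eqref{KHM} equals $-6B_0l+B_1l^3+O(l^5)$. By \eqref{Y},
$$
\p_l^2S_{2,l}=2\,\EE\int u_x(x)u_x(x+l)\,dx\ge-4\,\EE\,|u_x^+|_\infty|u_x|_1\ge-C .
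$$
Therefore $l^{-1}S_{2,l}-Cl\le\p_lS_{2,l}\le l^{-1}(S_{2,2l}-S_{2,l})+Cl$. By 1) both bounds tend to $A_2$.
\end{proof}

\begin{remark}
For $l=\nu$ Theorem \ref{t_high} gives $S_{p,l}-\kappa_p\eps_pl=(\Phi_p(1)-A_p+o(1))\,\nu$, where $\Phi_p(1)<A_p$. Together with Remark \ref{r_sharp} this shows that for every real $p\ge2$ neither of the two terms on the right-hand side of \eqref{law} can be replaced by one of smaller order.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BB} S. Bianchini, A. Bressan, On a Lyapunov functional relating shortening curves and viscous conservation laws, Nonlinear Anal. 51 (2002), 649--662.
\bibitem{Bor} A. Boritchev, Sharp estimates for turbulence in white-forced generalised Burgers equation, Geom. Funct. Anal. 23 (2013), 1730--1771.
\bibitem{BK} A. Boritchev, S. Kuksin, {\it One-Dimensional Turbulence and the Stochastic Burgers Equation}, Math. Surveys Monogr. 255, AMS, 2021.
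\bibitem{BCS} A. Bressan, L. Caravenna, W. Shen, Local asymptotic patterns for viscous approximations of conservation laws, arXiv:2605.00189.
\bibitem{CY} A. Chekhlov, V. Yakhot, Kolmogorov turbulence in a random-force-driven Burgers equation: anomalous scaling and probability density functions, arXiv:adap-org/9507006.
\bibitem{CI} P. Constantin, G. Iyer, A stochastic Lagrangian representation of the three-dimensional incompressible Navier--Stokes equations, Comm. Pure Appl. Math. 61 (2008), 330--345.
\bibitem{Cur} J. H. Curtiss, A note on the theory of moment generating functions, Ann. Math. Statist. 13 (1942), 430--433.
\bibitem{EKMS} W. E, K. Khanin, A. Mazel, Ya. Sinai, Invariant measures for Burgers equation with stochastic forcing, Ann. of Math. 151 (2000), 877--960.
\bibitem{EV} W. E, E. Vanden Eijnden, Statistical theory for the stochastic Burgers equation in the inviscid limit, Comm. Pure Appl. Math. 53 (2000), 852--901; arXiv:chao-dyn/9904028.
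\bibitem{Fr} U. Frisch, {\it Turbulence: The Legacy of A. N. Kolmogorov}, Cambridge University Press, 1995.
\bibitem{GK} P. Gao, S. Kuksin, Weak and strong versions of the Kolmogorov 4/5-law for stochastic Burgers equation, arXiv:2209.14288.
\bibitem{GX} J. Goodman, Z. Xin, Viscous limits for piecewise smooth solutions to systems of conservation laws, Arch. Rational Mech. Anal. 121 (1992), 235--265.
\bibitem{Gr} L. W. Green, A theorem of E. Hopf, Michigan Math. J. 5 (1958), 31--34.
\bibitem{Ham} A. Hamzehloo, Structure-function exponents compatible with the four-fifths law and the onset of intermittency in Burgers flow, arXiv:2612.26698.
\bibitem{Kuk} S. Kuksin, Stochastic 1d Burgers equation as a model for hydrodynamical turbulence, arXiv:2310.10105.
\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986), 153--201.
\bibitem{Saf} P. G. Saffman, Lectures on homogeneous turbulence, in {\it Topics in Nonlinear Physics} (N. J. Zabusky, ed.), Springer, 1968.
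\end{thebibliography}

\end{document}
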